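\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\spb}{\mathbf{S}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\title{The Dirac Eigenvalue Estimate on Quaternionic K\"ahler Manifolds\\
by Averaging over Complex Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp lower bound of Kramer, Semmelmann and
Weingart for the Dirac spectrum of a compact quaternionic K\"ahler spin
manifold. It averages one Ricci identity over the sphere of complex
structures. No twistor operators are needed, and no decomposition of spinors
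or curvature tensors under the holonomy group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be the Dirac operator of a compact spin manifold with positive scalar
curvature $\kappa$. By the Lichnerowicz formula
\begin{equation}\label{lich}
 D^2=\nabla^*\nabla+\frac{\kappa}{4}
\end{equation}
its eigenvalues satisfy $\lambda^2\ge\frac14\min\kappa$. Th.~Friedrich
\cite{Fri} gained the optimal factor $\frac{N}{N-1}$ in dimension $N$, and
K.--D.~Kirchberg \cite{Kir} showed that a K\"ahler structure allows a larger
one.

This article concerns quaternionic K\"ahler manifolds, that is, Riemannian
manifolds of dimension $4n\ge 8$ with holonomy in $\Sp(n)\cdot\Sp(1)$. They
are Einstein, so $\kappa$ is constant. The optimal factor for this class was
conjectured by O.~Hijazi and J.--L.~Milhorat \cite{HiM}, who settled $n=2,3$.
We give a new proof of the general result, which is due to W.~Kramer,
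U.~Semmelmann and G.~Weingart \cite{KSW}:

\begin{Theorem}\label{main}
On a compact quaternionic K\"ahler spin manifold $(M^{4n},g)$ with scalar
curvature $\kappa>0$, the inequality
$$
 \lambda^2\;\ge\;\frac{n+3}{n+2}\,\frac{\kappa}{4}
$$
holds for every eigenvalue $\lambda$ of the Dirac operator.
\end{Theorem}

Equality occurs on the quaternionic projective space (cf.~\cite{Mil}).

The proof in \cite{KSW} splits the spinor bundle into parallel subbundles
$\spb_0,\dots,\spb_n$ and $TM\otimes\spb_r$ into six summands, and relates the
resulting operators by a $6\times6$ matrix. A variant with the same six
summands can be found in \cite{Hab}, and Semmelmann and Weingart \cite{SeW}
gave a proof by means of twisted Dirac operators. The shortest earlier route
known to us, and the closest to ours, uses only the first
$\Sp(1)$--Weitzenb\"ock formula of Y.~Homma \cite[Theorem 6.2]{Hom}, which for
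spinors is the second row of the matrix equation in \cite{KSW}. On $\spb_r$ it
reads
$$
 (r+2)\,(\nabla^-)^*\nabla^- - r\,(\nabla^+)^*\nabla^+ \;=\; r(r+2)\,\nu,
 \qquad\text{where}\quad \nu:=\frac{\kappa}{4(n+2)}
$$
and $\nabla^\pm$ are the Clebsch--Gordan components of $\nabla$. It yields
$\nabla^*\nabla\ge r\nu$, which together with \eqref{lich} suffices for
$r\ge1$. The bundle $\spb_0$ is then handled by showing that $D$ maps its
sections to those of $\spb_1$.

We keep the strategy of bounding $\nabla^*\nabla$ by the $\Sp(1)$--part of the
curvature. But we dispense with the bundles $\spb_r$, the splitting of
$\nabla$, and the computation of the weights $r+2$, $-r$ and of the Casimir
eigenvalue $r(r+2)$. Instead we note that it is enough to work on one of the
two half--spinor bundles. On the right one, each complex structure $J$ of the
quaternionic structure acts by an operator $J_*$ whose eigenvalues are
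\emph{odd} multiples of $i$. We may therefore divide the Ricci identity
$$
 \sum_j\nabla^2_{e_j,Je_j}\psi=-\nu\,J_*\psi
$$
by $J_*$ and average over $J$. The result is $\nabla^*B\nabla\psi=\nu\psi$,
where $B$ is an average of contractions, and so $\nabla^*\nabla\ge\nu$. This
step is, to our knowledge, new. The two lemmas it rests on are classical, and
we prove both, so that only basic Riemannian and spin geometry is assumed. A
different way of using all complex structures at once, on the bundle of triples
$(I,J,K)$ and with twistor operators, appears in a preprint of Kramer
\cite{Kra}.

A change of weight in the average also gives the finer estimate of
\cite[Theorem 5.1]{KSW} for the individual bundles $\spb_r$. We add this at
the end as Theorem \ref{fine}.

\section{Spinors on a Quaternionic K\"ahler Manifold}

\subsection{The Sphere of Complex Structures}

Throughout, $M$ is as in Theorem \ref{main}, connected and without boundary,
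and $e_1,\dots,e_{4n}$ is an orthonormal basis of a tangent space $T_xM$. The
factor $\Sp(1)$ defines a parallel bundle $Q$ of skew endomorphisms of $TM$. It
is locally spanned by orthogonal almost complex structures $I,J,K$ with
$IJ=-JI=K$. The complex structures in $Q_x$ form a round sphere
$$
 Z_x=\{aI+bJ+cK:\ a^2+b^2+c^2=1\}.
$$
We use the letter $J$ also for a variable point of $Z_x$, and write $dJ$ for
the rotation invariant probability measure. Parallel transport maps these
spheres isometrically onto each other.

By the holonomy assumption the curvature endomorphisms
$R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ of $T_xM$ lie in the space
$\mathfrak g_x\cong\mathfrak{sp}(1)\oplus\mathfrak{sp}(n)$ of all
$$
 A=a_II+a_JJ+a_KK+A',
$$
where $A'$ is skew and commutes with $Q_x$. The four summands are orthogonal;
for instance $2\,\tr(IA')=\tr\,[J,KA']=0$. Hence for $A\in\mathfrak g_x$
\begin{equation}\label{comm}
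 [A,I]=2a_KJ-2a_JK,\qquad a_J=\frac1{4n}\sum_j g(Ae_j,Je_j),
\end{equation}
and the same holds after cyclic permutation of $I,J,K$.

\subsection{Even and Odd Spinors}

We recall some general facts on the complex spinor bundle $\spb$; for these and
for \eqref{lich} see \cite[Chapter II]{LaM}. Clifford multiplication by a
vector $X$ is skew--Hermitian with square $-|X|^2$. A skew endomorphism $A$ of
$T_xM$ acts on spinors through the spin representation
$A_*:=\frac14\sum_j e_j\cdot Ae_j\,\cdot\,$, and the curvature of $\spb$ is
\begin{equation}\label{spincurv}
 \nabla^2_{X,Y}\psi-\nabla^2_{Y,X}\psi=(R_{X,Y})_*\psi .
\end{equation}
As $Z_x$ is connected, all $J\in Z_x$ induce the same orientation. Its volume
element $\omega=e_1\cdots e_{4n}$ is parallel, anticommutes with vectors and
has square $1$. We denote the half--spinor bundles on which $\omega=1$ and
$\omega=-1$ by $\spb^\ev$ and $\spb^\odd$. They are preserved by $\nabla$ and
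interchanged by $D$. The names come from the familiar spectrum of a K\"ahler
form on spinors (cf.~\cite{Kir}):

\begin{Lemma}\label{parity}
For $J\in Z_x$ the operator $J_*$ is skew--Hermitian and preserves
$\spb^\ev_x$ and $\spb^\odd_x$. Its eigenvalues are even multiples of $i$ on
$\spb^\ev_x$ and odd multiples of $i$ on $\spb^\odd_x$. In particular, on
$\spb^\odd_x$ it has an inverse of operator norm at most $1$.
\end{Lemma}

\begin{proof}
Choose the basis with $e_{2a}=Je_{2a-1}$ and put $c_a=e_{2a-1}\cdot e_{2a}$.
The $c_a$ commute, are skew--Hermitian and have square $-1$, and
$$
 J_*=\tfrac12(c_1+\dots+c_{2n}),\qquad \omega=c_1\cdots c_{2n}.
$$
Consider a joint eigenspace on which $n+k$ of them equal $i$ and the other
$n-k$ equal $-i$. There $J_*=ik$ and $\omega=i^{n+k}(-i)^{n-k}=(-1)^k$.
\end{proof}

\section{A Trace of the Curvature Tensor}

The only part of the curvature we need is
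$$
 \rho_J:=\frac12\sum_j R_{e_j,Je_j}\in\mathfrak g_x,\qquad J\in Z_x .
$$
Its value is well known, and the proof below is a form of the classical
argument for the Einstein property (cf.~\cite{Ish}, \cite[Chapter 14]{Bes}).

\begin{Lemma}\label{trace}
The scalar curvature is constant, and $\rho_J=-\nu J$ for all $J\in Z_x$, where
$\nu=\frac{\kappa}{4(n+2)}$.
\end{Lemma}

\begin{proof}
By the pair symmetry of $R$, the coefficient $a_J$ of $A=R_{X,Y}$ equals
$\frac1{2n}g(\rho_JX,Y)$, and likewise for $a_K$. So \eqref{comm} becomes
$$
 [R_{X,Y},I]=\tfrac1n\big(g(\rho_KX,Y)\,J-g(\rho_JX,Y)\,K\big).
$$
Sum the Bianchi identity $R_{e_j,Ie_j}X+R_{Ie_j,X}e_j+R_{X,e_j}Ie_j=0$ over
$j$. The last two sums agree, as one sees by passing to the basis $(Ie_j)$.
With $\Ric\,X=\sum_jR_{X,e_j}e_j$ we get
$$
 -\rho_IX=\sum_jR_{X,e_j}Ie_j
 =I\,\Ric\,X+\tfrac1n\big(J\rho_KX-K\rho_JX\big),
$$
and after multiplication by $nI$
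$$
 n\,\Ric=n\,I\rho_I+J\rho_J+K\rho_K .
$$
Since $n\ge2$, this equation and its cyclic permutations force
$I\rho_I=J\rho_J=K\rho_K=\frac n{n+2}\Ric$. By linearity
$\rho_J=-\frac{n}{n+2}J\,\Ric$ for all $J\in Z_x$.

In particular $J\,\Ric$ lies in $\mathfrak g_x$. It is therefore skew, which
means that $\Ric$ commutes with every $J\in Z_x$. Now \eqref{comm} shows that
$[J\,\Ric,I]=-2K\,\Ric$ lies in $Q_x$, so $\Ric\in\mathbb R\,\id\oplus Q_x$.
Being symmetric, $\Ric$ equals $\frac\kappa{4n}\id$. This gives the formula for
$\rho_J$, and $\kappa$ is constant by the contracted second Bianchi identity.
\end{proof}

\section{The Averaged Weitzenb\"ock Formula}

\subsection{A Single Complex Structure}

Let $\psi$ be a spinor field and $J\in Z_x$. Passing to the basis $(Je_j)$
shows that $\sum_j\nabla^2_{Je_j,e_j}\psi=-\sum_j\nabla^2_{e_j,Je_j}\psi$.
Thus \eqref{spincurv} and Lemma \ref{trace} give, at the point $x$,
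\begin{equation}\label{ricci}
 \sum_j\nabla^2_{e_j,Je_j}\psi\;=\;(\rho_J)_*\psi\;=\;-\nu\,J_*\psi .
\end{equation}
This is a statement about the tensor $\nabla^2\psi$ at $x$, so $J$ need not be
extended to nearby points.

On a K\"ahler--Einstein manifold the analogous identity holds with a parallel
$J$. There one integrates it by parts on each eigenbundle of $J_*$ and obtains
a lower bound for $\nabla^*\nabla$. This standard Bochner--Kodaira argument is
our model. In the present situation no single $J$ is parallel, but the average
over all of them is a parallel operation.

\subsection{The Average over the Sphere}

Define an endomorphism $B$ of the bundle $T^*M\otimes\spb^\odd$ by
$$
 (B\varphi)(X):=\int_{Z_x}J_*^{-1}\varphi(JX)\,dJ,\qquad X\in T_xM .
$$
We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for $L^2$--norms.

\begin{Proposition}\label{key}
Every $\psi\in\Gamma(\spb^\odd)$ satisfies
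$$
 \nabla^*B\nabla\psi=\nu\,\psi
 \qquad\text{and}\qquad
 \|\nabla\psi\|^2\ge\nu\,\|\psi\|^2 .
$$
\end{Proposition}

\begin{proof}
Parallel transport preserves Clifford multiplication, the bundle $\spb^\odd$
and the spheres $Z_x$ with their measures. Hence $B$ is parallel. Using
$\nabla^*\varphi=-\sum_j(\nabla_{e_j}\varphi)(e_j)$ and \eqref{ricci} we find
$$
 \nabla^*B\nabla\psi
 =-\sum_j\big(B\,\nabla_{e_j}(\nabla\psi)\big)(e_j)
 =-\int_{Z_x}J_*^{-1}\sum_j\nabla^2_{e_j,Je_j}\psi\;dJ
 =\nu\,\psi .
$$
Each $J$ is orthogonal, and each $J_*^{-1}$ has norm at most $1$ by Lemma
\ref{parity}. So $|B\varphi|\le|\varphi|$, and
\[
 \nu\,\|\psi\|^2=\int_M\langle B\nabla\psi,\nabla\psi\rangle
 \le\|\nabla\psi\|^2 .\qedhere
\]
\end{proof}

\section{Proof of the Estimate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi=\psi^\ev+\psi^\odd\neq0$ satisfy $D\psi=\lambda\psi$. Then
$D\psi^\odd=\lambda\psi^\ev$ and $D\psi^\ev=\lambda\psi^\odd$. Since
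$\lambda\ne0$ by \eqref{lich}, both components are non--zero eigenspinors of
$D^2$ with eigenvalue $\lambda^2$. By \eqref{lich} and Proposition \ref{key},
\[
 \lambda^2\|\psi^\odd\|^2
 =\|\nabla\psi^\odd\|^2+\frac\kappa4\,\|\psi^\odd\|^2
 \ge\Big(\nu+\frac\kappa4\Big)\|\psi^\odd\|^2
 =\frac{n+3}{n+2}\,\frac\kappa4\,\|\psi^\odd\|^2 .\qedhere
\]
\end{proof}

We close with the refinement mentioned in the introduction. Representations of
$\Sp(1)$ enter here for the first time, since they are needed to state it. The
map $A\mapsto A_*$ on $Q_x\cong\mathfrak{sp}(1)$ integrates to a unitary
representation of $\Sp(1)$ on $\spb_x$. Let $\spb_r$ be the parallel subbundle
whose fibre is the sum of all irreducible subrepresentations of dimension
$r+1$; it is the bundle $\spb_r(M)$ of \cite{KSW}. On each such
subrepresentation, $J_*$ has the simple eigenvalues $ir,\,i(r-2),\dots,-ir$ for
every $J\in Z_x$. By \eqref{lich}, $D^2$ preserves $\Gamma(\spb_r)$.

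\begin{Theorem}\label{fine}
The eigenvalues of $D^2$ on $\Gamma(\spb_r)$ are at least
$\frac{n+r+2}{n+2}\frac\kappa4$. If $D$ has an eigenspinor
$\psi_r+\psi_{r+1}\in\Gamma(\spb_r\oplus\spb_{r+1})$ with eigenvalue
$\lambda$, then
$$
 \lambda^2\;\ge\;\frac{n+r+3}{n+2}\,\frac\kappa4 .
$$
\end{Theorem}

\begin{proof}
Let $P_J$ be the orthogonal projection of the fibre of $\spb_r$ onto the
$ir$--eigenspace of $J_*$. It preserves every irreducible subrepresentation and
has trace $1$ there. Its average over $Z_x$ commutes with $\Sp(1)$, because
$qP_Jq^{-1}=P_{qJq^{-1}}$. Schur's lemma therefore gives
$(r+1)\int_{Z_x}P_J\,dJ=\id$. In place of $B$ we use the parallel endomorphism
$$
 (B_r\varphi)(X):=-i\,(r+1)\int_{Z_x}P_J\,\varphi(JX)\,dJ
$$
of $T^*M\otimes\spb_r$. For $\psi\in\Gamma(\spb_r)$, equation \eqref{ricci} and
$P_JJ_*=ir\,P_J$ give as before
$$
 \nabla^*B_r\nabla\psi=-i\,(r+1)\,\nu\int_{Z_x}P_JJ_*\psi\,dJ=r\nu\,\psi .
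$$
By the Cauchy--Schwarz inequality and the orthogonality of $J$,
$$
 |\langle B_r\varphi,\varphi\rangle|
 \le(r+1)\int_{Z_x}\sum_j|P_J\varphi(Je_j)|\,|P_J\varphi(e_j)|\,dJ
 \le(r+1)\int_{Z_x}\sum_j|P_J\varphi(e_j)|^2\,dJ=|\varphi|^2 .
$$
Hence $\|\nabla\psi\|^2\ge r\nu\|\psi\|^2$, and \eqref{lich} proves the first
claim.

By Lemma \ref{parity}, $\spb_r$ lies in $\spb^\ev$ or $\spb^\odd$ according to
the parity of $r$. So $\psi_r$ and $\psi_{r+1}$ are the two half--spinor
components of the eigenspinor. As in the proof of Theorem \ref{main},
$\psi_{r+1}\neq0$ and $D^2\psi_{r+1}=\lambda^2\psi_{r+1}$. The second claim now
follows from the first, applied to $\spb_{r+1}$.
\end{proof}

\end{document}
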